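\documentclass[10pt,a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{thmint}{Theorem}
\newtheorem{corint}[thmint]{Corollary}
\renewcommand{\thethmint}{\Alph{thmint}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Jalm}{\mathcal{J}_{\rm alm}(\omega)}
\newcommand{\Jint}{\mathcal{J}(\omega)}
\newcommand{\Aut}{{\rm Aut}^{\star}(M,[\omega])}
\newcommand{\Ham}{{\rm Ham}(M,[\omega])}
\newcommand{\aut}{\mathfrak{aut}^{\star}(M,[\omega])}
\newcommand{\ham}{\mathfrak{ham}(M,[\omega])}
\newcommand{\Cinf}{\mathcal{C}^{\infty}(M,\mathbb{R})}
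\newcommand{\sch}{{\rm scal}^{\rm Ch}}
\newcommand{\Om}{\boldsymbol{\Omega}}
\newcommand{\ip}{\mathbin{\lrcorner}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[The locally conformally K\"ahler moment map]
{A short proof of the moment map theorem\\
for locally conformally K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the moment map theorem of Angella, Calamai, Pediconi and Spotti by
differentiating one trace identity for the Chern connection. The argument needs
no Riemannian or Weyl curvature, and it applies to non-integrable structures too.
\end{abstract}

\maketitle

\section*{Introduction}

A theorem of Fujiki \cite{Fuj} and Donaldson \cite{Don} identifies the scalar
curvature with the moment map for the Hamiltonian group of a compact symplectic
manifold, acting on the compatible complex structures. Angella, Calamai, Pediconi
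and Spotti \cite{ACPS} found a counterpart for \emph{locally conformally
symplectic} manifolds, whose non-degenerate $2$-form $\omega$ satisfies
$\dd\omega=\theta\wedge\omega$ for a closed $1$-form $\theta$, the \emph{Lee
form}. For metrics that are globally conformal to (almost) K\"ahler ones, related
moment maps appear in \cite{AM,LU}. The purpose of this note is to give a short,
self-contained proof of the theorem of \cite{ACPS}.

Put $\dd_\theta\coloneqq\dd-\theta\wedge$. A vector field $X$ is
\emph{twisted-Hamiltonian} if $X\ip\omega=\dd_\theta\kappa(X)$ for some function
$\kappa(X)$, which is unique when $\theta$ is not exact. These fields form the Lie
algebra $\ham$. It contains the field $V$ defined by $V\ip\omega=\theta$, with
$\kappa(V)=-1$. As in \cite{ACPS}, we fix a compact, connected Lie group $\K$,
with Lie algebra $\mathfrak{k}$, that acts effectively on $M$ in such a way that:
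\begin{itemize}
\item[(k1)] $\K$ preserves $\omega$;
\item[(k2)] $V$ belongs to the center $\mathfrak{z}(\mathfrak{k})$ of $\mathfrak{k}$;
\item[(k3)] $\mathfrak{k}\subset\ham$.
\end{itemize}
Let $\Jalm^{\K}$ be the space of $\K$-invariant, $\omega$-compatible almost
complex structures, and let $\Jint^{\K}$ be the subset of integrable ones. The
former carries the symplectic form
\[
\Om_J(u,v)\coloneqq\int_M\tr(Juv)\,\omega^n .
\]
The groups $\Ham^{\K}\subset\Aut^{\K}$ and the Chern scalar curvature $\sch$ of
the metric $g_J\coloneqq\omega(\cdot,J\cdot)$ are recalled in
Section~\ref{sec:prel}.

\begin{thmint}\label{thm:A}
Let $(M^{2n},\omega)$ be a compact, connected, locally conformally symplectic
manifold whose Lee form $\theta$ is not exact, and let $\K$ satisfy
{\rm (k1), (k2), (k3)}.
\begin{itemize}
\item[a)] The group $\Aut^{\K}$ preserves $\omega$ and $\theta$, and
$\kappa\colon\ham^{\K}\to\Cinf^{\K}$ is an isomorphism.
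\item[b)] This group acts on $\Jalm^{\K}$ by pull-back, preserving $\Om$ and
$\Jint^{\K}$. Its fundamental vector fields are $X^*_J=-\Lie_XJ$.
\item[c)] The map
\[
\mu\colon\Jalm^{\K}\to\Cinf^{\K},\qquad \mu\coloneqq\sch+n\,\dd^*\theta ,
\]
is smooth and $\Aut^{\K}$-equivariant. For all $J\in\Jalm^{\K}$,
$u\in T_J\Jalm^{\K}$ and $X\in\ham^{\K}$,
\[
\int_M\dd\mu|_J(u)\,\kappa(X)\,\omega^n=-\tfrac12\,\Om_J(X^*_J,u).
\]
\end{itemize}
Thus $\mu$ is a moment map for the action of $\Ham^{\K}$ on $\Jalm^{\K}$, and in
particular on $\Jint^{\K}$.
\end{thmint}

This contains \cite[Theorem A]{ACPS} in its detailed form
\cite[Propositions 4.1 and 4.2, Theorem 4.3]{ACPS}, which asserts that
$\mu|_{\Jint^{\K}}$ has some smooth equivariant extension satisfying the identity
in c) at integrable $J$. Here the identity is obtained at every $J$. As a result,
the Futaki invariant of \cite[Corollary B]{ACPS} is seen to be the same on all
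connected components of $\Jint^{\K}$.

\begin{corint}\label{cor:B}
In the setting of Theorem~\ref{thm:A}, neither the average
$\underline{\mu}\coloneqq\int_M\mu(J)\,\omega^n\big/\int_M\omega^n$ nor the
functional
\[
\mathcal{F}(X)\coloneqq\int_M(\mu(J)-\underline{\mu})\,\kappa(X)\,\omega^n,
\qquad X\in\mathfrak{z}(\mathfrak{k}),
\]
depends on $J\in\Jalm^{\K}$.
\end{corint}

The proof in \cite{ACPS} converts $\sch$ into the Riemannian scalar curvature by
two curvature comparisons. It then invokes the linearizations of the Riemannian
scalar curvature and of the Levi-Civita connection, and it controls the resulting
Ricci term through the curvature of the Weyl connection. The recent account
\cite[Section 4.3]{Ang} also passes through the Riemannian scalar curvature. We
use none of these steps. Instead, we observe that the Chern connection $\nabla$
satisfies
\[
\tr\big(J\circ(\nabla_Y-\Lie_Y)\big)=\dv(JY)
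\]
for every vector field $Y$. Since $\Lie_Y$ and $\dv$ do not depend on $J$,
differentiating this identity gives the only trace of the variation of $\nabla$
that $\sch$ involves. Stokes' Theorem then finishes the computation.

The closest earlier work on the method is by Garc\'ia-Prada, Salamon and Trautwein
\cite[Theorem 2.6]{GST}. Using an auxiliary torsion-free connection, they define
the Ricci form of a volume form and an almost complex structure, compute its
variation, and pair the result with $(2n-2)$-forms. We borrow this last idea, and
the $1$-form $\beta$ of Lemma~\ref{lem:beta} coincides with their
$\Lambda_\rho$. For closed $\omega$, that lemma amounts to Mohsen's formula, see
\cite[Chapter 9]{GauB} and \cite{Ver}. So we claim no novelty for the variation
formula itself. Our contribution is its derivation from the trace identity, and
its application to the form $h\,\omega^{n-1}$, which produces the correction term
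$n\,\dd^*\theta$. No result of \cite{ACPS} or \cite{GST}, nor the
Fujiki--Donaldson theorem, is used in the proofs.

Section~\ref{sec:prel} fixes the definitions. Section~\ref{sec:lin} contains the
whole computation. In Section~\ref{sec:main} we bring in the group $\K$ and deduce
Theorem~\ref{thm:A} and Corollary~\ref{cor:B}.

\section{Preliminaries and notation}\label{sec:prel}

Throughout, $(M^{2n},\omega)$, $\theta$ and $\K$ are as in Theorem~\ref{thm:A},
and $M$ is oriented by $\omega^n$. All traces are real traces on $TM$, and the
divergence is defined by $\Lie_Y\omega^n=\dv(Y)\,\omega^n$. A superscript $\K$
selects the $\K$-invariant tensors, or the diffeomorphisms that commute with $\K$.

\subsection{Twisted-Hamiltonian diffeomorphisms}

The operator $\dd_\theta$ is injective on functions, see \cite{Vai}. Indeed, if
$\dd h=h\theta$, then $h$ solves a linear ODE along every path, so it vanishes
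either everywhere or nowhere. In the second case $\theta=\dd\log|h|$ would be
exact. As $\omega$ is non-degenerate, $\kappa\colon\ham\to\Cinf$ is therefore a
well-defined linear isomorphism.

Let $\aut\supset\ham$ consist of the vector fields $Z$ with
$\dd_\theta(Z\ip\omega)=0$. By Cartan's formula, they satisfy
\begin{equation}\label{eq:cartan}
\Lie_Z\omega=\theta(Z)\,\omega,\qquad \Lie_Z\theta=\dd(\theta(Z)).
\end{equation}
The group $\Aut$, respectively $\Ham$, is generated by the time-one maps of the
isotopies $\phi_t$ whose time-dependent vector field $Z_t$ lies in $\aut$,
respectively $\ham$. For every $\varphi\in\Aut$ there is a function $f$ with
\begin{equation}\label{eq:conf}
\varphi^*\omega=e^f\omega,\qquad \varphi^*\theta=\theta+\dd f .
\end{equation}
For a time-one map, integrate \eqref{eq:cartan} and take
$f=\int_0^1\theta(Z_t)\circ\phi_t\,\dd t$. The general case follows because the
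diffeomorphisms with property \eqref{eq:conf} form a group.

By (k3) we have $\K\subset\Ham$, so (k1) and \eqref{eq:conf} show that $\K$
preserves $\theta$. This is the only use of (k3) in the proof of
Theorem~\ref{thm:A}.

\subsection{Compatible almost complex structures}

An almost complex structure $J$ is \emph{compatible} with $\omega$ if
$g_J=\omega(\cdot,J\cdot)$ is a $J$-invariant Riemannian metric. The volume form
of $g_J$ is then $\omega^n/n!$, whatever $J$ is. We give the space $\Jalm$ of
these structures, and $\Jalm^{\K}$, their usual manifold structures as spaces of
sections \cite{Fuj}. The tangent space $T_J\Jalm$ consists of the endomorphism
fields $u$ with
\[
uJ+Ju=0,\qquad \omega(u\,\cdot,\cdot)+\omega(\cdot,u\,\cdot)=0 ,
\]
and $T_J\Jalm^{\K}$ consists of the $\K$-invariant ones. Such a $u$ is the
velocity at $t=0$ of the path $e^{-ta}Je^{ta}$, where $a=-\frac12Ju$.

We recall why $\Om$ is symplectic. Tangent vectors $u$ are $g_J$-symmetric, so
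$\Om_J(u,Ju)=\int_M\tr(u^2)\,\omega^n>0$ for $u\neq0$. Moreover, the map
$I\mapsto JIJ^{-1}$ of $\Jalm^{\K}$ preserves $\Om$, fixes $J$, and has
differential $-{\rm Id}$ there. Hence the $3$-form $\dd\Om$ vanishes at $J$.

\subsection{The Chern connection}

We use the following classical fact \cite[Section 2]{Gau}. For each $J\in\Jalm$
there is a unique connection $\nabla$ on $TM$, the \emph{Chern connection}, whose
torsion $T$ has no $(1,1)$-part and which preserves $g_J$ and $J$:
\begin{equation}\label{eq:chern}
\nabla g_J=0,\qquad\nabla J=0,\qquad T(JY,Z)=T(Y,JZ).
\end{equation}
It differs from the Levi-Civita connection $D$ by a universal algebraic expression
in $g_J$, $J$ and $DJ$, so it depends smoothly on $J$. For integrable $J$ it is
the usual Chern connection.

Let $R(Y,Z)\coloneqq[\nabla_Y,\nabla_Z]-\nabla_{[Y,Z]}$, and let $(e_i,Je_i)$ be a
local orthonormal frame. With the normalization of \cite{ACPS}, where the
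curvature tensor is $-R$, the \emph{Chern scalar curvature} is
\[
\sch\coloneqq-2\sum_{i,j=1}^n g_J\big(R(e_i,Je_i)e_j,Je_j\big)
=\sum_{i=1}^n\tr\big(JR(e_i,Je_i)\big).
\]
In terms of the $2$-form $\tr(JR)$, this reads
\begin{equation}\label{eq:scal}
\sch\,\omega^n=n\,\tr(JR)\wedge\omega^{n-1}.
\end{equation}

\section{Linearization formulas}\label{sec:lin}

The group $\K$ plays no role in this section. Fix $J\in\Jalm$ and a smooth path
$J_t$ in $\Jalm$ with $J_0=J$. A prime denotes the derivative at $t=0$, and
$u\coloneqq J'$. To a vector field $Y$ we attach, as in
\cite[Section VI.2]{KN} up to sign, the endomorphism field
\begin{equation}\label{eq:A}
A_Y\coloneqq\nabla_Y-\Lie_Y,\qquad\text{that is,}\qquad A_YZ=\nabla_ZY+T(Y,Z).
\end{equation}

\begin{lemma}\label{lem:trace}
Every vector field $Y$ satisfies
\begin{align}
\tr(JA_Y)&=\dv(JY),\label{eq:key}\\
\tr(uA_Y)&=-\tfrac12\tr\big(J(\Lie_YJ)u\big).\label{eq:uA}
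\end{align}
\end{lemma}

\begin{proof}
For any vector field $W$ we have
$\tr(A_W)\,\omega^n=\Lie_W\omega^n-\nabla_W\omega^n$. Since $\nabla\omega=0$, this
says that $\tr(A_W)=\dv(W)$. By \eqref{eq:chern} and \eqref{eq:A},
\[
A_{JY}Z-JA_YZ=T(Y,JZ)-JT(Y,Z).
\]
Thus $A_{JY}-JA_Y$ is the commutator $[T(Y,\cdot),J]$, whose trace is zero. Taking
$W=JY$ proves \eqref{eq:key}.

Next, $\nabla J=0$ gives $\Lie_YJ=[J,A_Y]$. As $JuJ=u$, we obtain
\[
\tr\big(J(\Lie_YJ)u\big)=-\tr(A_Yu)-\tr(A_YJuJ)=-2\tr(uA_Y).\qedhere
\]
\end{proof}

The derivative $C\coloneqq\nabla'$ of the Chern connection is a $1$-form with
values in ${\rm End}(TM)$. We need to know only one of its traces.

\begin{lemma}\label{lem:beta}
The $1$-form $\beta\coloneqq\tr(JC)$ satisfies
\[
\big(\tr(JR)\big)'=\dd\beta,\qquad \beta(Y)=\dv(uY)-\tr(uA_Y).
\]
\end{lemma}

\begin{proof}
Since $R'=\dd^\nabla C$, we have $(\tr(JR))'=\tr(uR)+\tr(J\,\dd^\nabla C)$. The
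first term vanishes because $uR$ anticommutes with $J$. The second equals
$\dd\beta$ because $\nabla J=0$. For the other formula, differentiate
\eqref{eq:key} along $J_t$ with $Y$ fixed, noting that $A_Y'=C(Y)$ and that $\dv$
does not depend on $t$.
\end{proof}

\begin{proposition}\label{prop:lin}
Let $h\in\Cinf$ and define $X$ by $X\ip\omega=\dd_\theta h$. Then
$\mu=\sch+n\,\dd^*\theta$ satisfies
\begin{equation}\label{eq:lin}
\int_M\mu'\,h\,\omega^n
=\tfrac12\int_M\tr\big(J\,(\Lie_XJ+nh\,\Lie_VJ)\,u\big)\,\omega^n .
\end{equation}
\end{proposition}

\begin{proof}
Set $Y\coloneqq X+nhV$. Then $Y\ip\omega=\dd h+(n-1)h\theta$, and so
\[
n\,\dd(h\,\omega^{n-1})=n\,(Y\ip\omega)\wedge\omega^{n-1}=Y\ip\omega^n .
\]
By \eqref{eq:scal}, Lemma~\ref{lem:beta} and Stokes' Theorem,
\[
\int_M(\sch)'\,h\,\omega^n
=n\int_M\dd\beta\wedge h\,\omega^{n-1}
=\int_M\beta\wedge(Y\ip\omega^n)
=\int_M\beta(Y)\,\omega^n
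=-\int_M\tr(uA_Y)\,\omega^n .
\]
From \eqref{eq:A} we read off $A_YZ=A_XZ+nh\,A_VZ+n\,\dd h(Z)\,V$. Therefore
\begin{equation}\label{eq:one}
\int_M(\sch)'\,h\,\omega^n
=-\int_M\big(\tr(uA_X)+nh\tr(uA_V)+n\,\dd h(uV)\big)\,\omega^n .
\end{equation}
On the other hand, $\theta=g_{J_t}(J_tV,\cdot)$ for every $t$. By the definition
of $\dd^*$ we get $\int_M(\dd^*\theta)\,h\,\omega^n=\int_M\dd h(J_tV)\,\omega^n$
along the path, whence
\begin{equation}\label{eq:two}
\int_M(\dd^*\theta)'\,h\,\omega^n=\int_M\dd h(uV)\,\omega^n .
\end{equation}
Adding $n$ times \eqref{eq:two} to \eqref{eq:one} cancels the terms in
$\dd h(uV)$. Formula \eqref{eq:uA}, applied to $X$ and to $V$, turns what remains
into \eqref{eq:lin}.
\end{proof}

\section{The moment map and the Futaki invariant}\label{sec:main}

We now restrict to $\K$-invariant objects. By (k2), they are preserved by the flow
of $V$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
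a) Let $\varphi\in\Aut^{\K}$, and let $f$ be as in \eqref{eq:conf}. Since
$\varphi^*V=V$, pulling back $V\ip\omega=\theta$ gives $e^f\theta=\theta+\dd f$.
This is the equation $\dd_\theta(e^{-f}-1)=0$, so $f=0$ by the injectivity of
$\dd_\theta$. Hence $\varphi$ preserves $\omega$ and $\theta$.

If a diffeomorphism $\psi$ preserves $\omega$ and $\theta$, then pulling back
$X\ip\omega=\dd_\theta\kappa(X)$ gives $\kappa(\psi^*X)=\psi^*\kappa(X)$. So the
isomorphism $\kappa$ is equivariant under both $\Aut^{\K}$ and $\K$. In
particular, it restricts to an isomorphism between the $\K$-invariant subspaces.

b) Let $\varphi\in\Aut^{\K}$ and $J\in\Jalm^{\K}$. Then $\varphi^*J$ is
$\K$-invariant, it is compatible with $\varphi^*\omega=\omega$, and it is
integrable whenever $J$ is. By a change of variables,
\[
\Om_{\varphi^*J}(\varphi^*u,\varphi^*v)
=\int_M\varphi^*\big(\tr(Juv)\,\omega^n\big)=\Om_J(u,v).
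\]
The flow $\exp(tX)$ of a field $X\in\aut^{\K}$ lies in $\Aut^{\K}$. With the sign
convention of \cite{ACPS}, its fundamental vector field is
$X^*_J=\frac{\dd}{\dd t}\big|_{t=0}\exp(-tX)^*J=-\Lie_XJ$.

c) In local coordinates $\mu(J)$ is a smooth function of the point and of the
$2$-jet of $J$, so $\mu$ is smooth. If $\psi$ preserves $\omega$ and $\theta$,
then $g_{\psi^*J}=\psi^*g_J$, and the uniqueness of the Chern connection gives
$\mu(\psi^*J)=\psi^*\mu(J)$. For $\psi\in\K$ this shows that $\mu$ takes values in
$\Cinf^{\K}$. For $\psi\in\Aut^{\K}$ it is the required equivariance. Finally,
every $J\in\Jalm^{\K}$ has $\Lie_VJ=0$, so Proposition~\ref{prop:lin} with
$h=\kappa(X)$ becomes
\[
\int_M\dd\mu|_J(u)\,\kappa(X)\,\omega^n
=\tfrac12\,\Om_J(\Lie_XJ,u)=-\tfrac12\,\Om_J(X^*_J,u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Any $J_0,J_1\in\Jalm^{\K}$ are joined by a smooth path in $\Jalm^{\K}$, by the
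usual polar decomposition. Namely, put $g_t\coloneqq(1-t)g_{J_0}+t\,g_{J_1}$,
define $P_t$ by $\omega=g_t(P_t\,\cdot,\cdot)$, and take
$J_t\coloneqq P_t(-P_t^2)^{-1/2}$.

A field $X\in\mathfrak{z}(\mathfrak{k})$ lies in $\ham^{\K}$ and satisfies
$\Lie_XJ_t=0$. By Theorem~\ref{thm:A}, the integral
$\int_M\mu(J_t)\,\kappa(X)\,\omega^n$ is constant in $t$. The case $X=V$, where
$\kappa(V)=-1$, shows that $\underline{\mu}$ is constant, and the claim for
$\mathcal{F}$ follows.
\end{proof}

\begin{remark}
Formula \eqref{eq:lin} also shows that the symmetry $\Lie_VJ=0$ is necessary, if
$\mu$ is to satisfy the moment map identity at $J\in\Jalm$ for all $h\in\Cinf$ and
all $u\in T_J\Jalm$. Indeed, $\Lie_V\omega=0$ by \eqref{eq:cartan}, so
$u=J\Lie_VJ$ is a tangent vector at $J$. For this $u$ and $h=1$, the two sides of
the identity differ by $\frac n2\int_M|\Lie_VJ|^2\,\omega^n$.
\end{remark}

\end{document}
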